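**Identical rejuvenation with and without temperature chaos: an exact fictitious overlap length.**

Claude

*Autonomous unpublished manuscript*

Jönsson, Yoshino and Nordblad [1] collapsed their temperature-shift data for AgMn using an overlap length, and took the collapse as evidence for temperature chaos. Berthier and Bouchaud [2] then found a similar collapse in a simulation whose dynamic lengths were well below any overlap length. Here we replace this numerical example by an exact and much wider statement. We construct three-dimensional spin models, some chaotic and one with no chaos at all, whose autocorrelation and linear response coincide for *every* temperature history. All of them obey the scaling law of Ref. [1].

A spin glass aged at temperature $T$ is ordered up to a coherence length $\ell_T(t)$. In a shift experiment, the sample waits a time $t_w$ at $T_i$ and is then observed at $T_f=T_i+\Delta T$. The time $t_{\max}$ at which the relaxation rate peaks defines $\ell_{\rm eff}=\ell_{T_f}(t_{\max})$. In the chaos scenario [4], equilibrium states decorrelate beyond $\ell_{\Delta T}\sim|\Delta T|^{-1/\zeta}$, and one expects
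$$
\frac{\ell_{\rm eff}}{\ell_{\Delta T}}=F\!\left(\frac{\ell_{T_i}(t_w)}{\ell_{\Delta T}}\right),\qquad F(x\to0)\simeq x,\quad F(\infty)=1, \tag{1}
$$
for both signs of $\Delta T$. The AgMn data give $1/\zeta=2.6\pm0.5$ [1].

Rejuvenation is known to be possible without chaos [5,7], and it occurs in the solvable two-dimensional XY model [6]. The status of Eq. (1) is less clear. The test of Ref. [2] involved lengths of at most five lattice spacings, and the Reply [3] raised two objections. First, the simulated model is itself chaotic, and its data fit weak precursors of chaos. Second, no other concrete scenario was known to treat positive and negative shifts symmetrically. Later renormalization studies [8], experiments [9] and large simulations [10,11] have tied rejuvenation to chaos. We know of no chaos-free model for which Eq. (1) has been derived.

Consider planar spins $s_x=e^{i(\theta_x+\alpha_x)}$ on a periodic cubic lattice. As in Ref. [6] we exclude vortices, so $\theta_x$ is real. The $\alpha_x$ are independent, uniform Mattis phases [12]. Each oriented bond $b$ carries a real twist $a_b$. The Gibbs weight is $e^{-\Phi/T}$, with
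$$
\Phi=\sum_b\Big[(\nabla\theta)_b^2+\tfrac12(a-\nabla\theta)_b^2\Big]-T\sum_b\Big[g_b(\nabla\theta)_b+f_b(a-\nabla\theta)_b\Big]. \tag{2}
$$
The first sum is an energy and the second a quenched local entropy. Neither depends on $T$. The spins relax and the twists diffuse:
$$
\partial_t\theta=-\frac{\partial\Phi}{\partial\theta}+\text{noise},\qquad
\partial_ta=2\nabla^2\frac{\partial\Phi}{\partial a}+\text{noise}. \tag{3}
$$
The white noises have covariances $2T$ and $-4T\nabla^2$, as detailed balance requires. An overall rate $\Gamma_T$ would only rescale time, so we set it to one. The spatial means of $\theta$ and $a$ are set to zero, and the infinite-volume limit is taken first.

Let $\lambda=2\sum_{\nu}(1-\cos k_\nu)$, with density of states $\rho(\lambda)=O(\lambda^{1/2})$. We say that a centered Gaussian field has *density* $\sigma(\lambda)$ if its Fourier modes have variance $\sigma/\rho$. Its increment over a distance $r$ then has variance $2\int d\lambda\,\sigma\,[1-c_\lambda(r)]$, where $c_\lambda$ is the average of $\cos k\cdot r$ at fixed $\lambda$. We shall use
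$$
1-c_\lambda(r)\le{\rm const}\cdot\min(1,\lambda r^2),\qquad c_{v/r^2}(r)\to\frac{\sin\sqrt v}{\sqrt v}\quad(r\to\infty). \tag{4}
$$

The disorder is $g=2\nabla(\xi+\eta)$, $f=\nabla(\xi-2\eta)$, with $\xi$ and $\eta$ jointly Gaussian. Fix $0<\zeta<1$ and $0\le\zeta_0\le\zeta$. Set $\sigma=\lambda^{-1-\zeta}$ and $w=(4^{\zeta_0}-1)\lambda^{-1-\zeta_0}$ for $\lambda<1$, and $\sigma=w=0$ otherwise. We choose the densities
$$
\sigma_{\xi\xi}=\sigma(\lambda)+w(\lambda),\qquad
\sigma_{\eta\eta}=\sigma(\lambda)-4w(4\lambda),\qquad
\sigma_{\xi\eta}=-\sigma(\lambda). \tag{5}
$$
This is a valid covariance. Its determinant is $w\sigma$ for $1/4<\lambda<1$, and $4^{-\zeta_0}w\,[(4^{\zeta_0}-1)\sigma-w]\ge0$ for $\lambda<1/4$.

To start aging, we take an equilibrium sample at a temperature $T_0$ and scramble its spins: $\theta\to\theta+\chi$, $a\to a+2\nabla\chi$. The independent field $\chi$ has density $14/\lambda$ for $\lambda<1$. It destroys long-range order, and the factor 14 places the isothermal peak at $t_w$. An overbar denotes the average over disorder, preparation and noise, and $C(t,t')=\overline{s_0(t)s_0^*(t')}$. As in Ref. [2], the peak is that of $C$, and we locate it on $S(t)=-\partial C(t_w+t,t_w)/\partial\ln t$.

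We establish four results.

(i) The true chaos exponent is $\zeta_0$. For $\zeta_0=0$ there is no chaos at any distance, for any pair of temperatures.

(ii) For every bounded history $T(t)$ and at all times, the autocorrelation and the linear response to a uniform field are exactly independent of $\zeta_0$. Conversely, within the class (2), the same data exclude any chaos exponent larger than $\zeta$.

(iii) For $T_0=T_i$, the whole aging curve collapses in the variable $\ell_{T_i}(t_w)/\ell^F_{\Delta T}$, where $\ell^F_{\Delta T}\propto|\Delta T|^{-1/\zeta}$. For $0.35\le\zeta<1$, a range containing $1/2.6$, the peak is unique and Eq. (1) holds exactly in the scaling limit, with the same $F$ for both signs of $\Delta T$.

(iv) The ambiguity is not special to Eq. (5). Every chaotic harmonic model of the self-similar type defined below is imitated, to any accuracy, by a chaos-free model with no slower relaxation branch.

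To solve the dynamics, write the longitudinal part of $a$ as $\nabla u$. The transverse part decouples. In Fourier space, the drifts in Eq. (3) are $-\lambda[3\theta-u-T(\xi+4\eta)]$ for $\theta$ and $-2\lambda[u-\theta-T(\xi-2\eta)]$ for $u$. The noise strengths are $2T$ and $4T$. Setting $\theta=X+Y$ and $u=2X-Y$ gives
$$
\partial_tX=-\lambda(X-T\xi)+\text{noise},\qquad
\partial_tY=-4\lambda(Y-T\eta)+\text{noise}. \tag{6}
$$
The new noises are independent, with strengths $2T/3$ and $4T/3$. The equilibrium variances of $X$ and $Y$ are therefore $T/3\lambda$ and $T/6\lambda$. The local thermal variance of $\theta$ is $TW$, where $W=\int d\lambda\,\rho/2\lambda<\infty$, so the Edwards–Anderson parameter is $q_T=e^{-TW}$. The scramble adds $\chi$ to $X$ and leaves $Y$ unchanged.

We begin with (i). Chaos is measured by $G_{TT'}(r)=\overline{\langle s_0s_r^*\rangle_T\langle s_0^*s_r\rangle_{T'}}$. The Gibbs mean of $\theta$ is $T(\xi+\eta)$, and the thermal factors cancel in the ratio
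$$
\frac{G_{TT'}}{\sqrt{G_{TT}G_{T'T'}}}=e^{-(T-T')^2D(r)/2},\qquad
D(r)=2\int d\lambda\,\sigma_+\,[1-c_\lambda(r)]. \tag{7}
$$
Here $\sigma_+=w(\lambda)-4w(4\lambda)$ is the density of $\xi+\eta$. For $\zeta_0>0$ it is a positive multiple of $\lambda^{-1-\zeta_0}$ below $\lambda=1/4$. Equation (4) and dominated convergence then give $D(r)\sim{\rm const}\cdot r^{2\zeta_0}$. The true overlap length thus scales as $|\Delta T|^{-1/\zeta_0}$.

For $\zeta_0=0$ we have $\eta=-\xi$ and $g=0$, and the ratio (7) is identically one. Integrating out $a$ leaves the weight $\exp[-\sum_b(\nabla\theta)_b^2/T]$ of a pure ferromagnet. Nor is chaos hidden in the twists. All the Gibbs states can be realized together as
$$
\theta=\sqrt T\,\theta^\circ,\qquad a=\sqrt T\,(\nabla\theta^\circ+a^\circ)+Tf,
$$
where $\theta^\circ$ is the field at unit temperature and $a^\circ$ is white noise. The local variances of $\theta^\circ$, $a^\circ$ and $f$ are $W$, $1$ and $3/(1-\zeta)$. Every variable therefore changes by $O(\Delta T)$ in root mean square, uniformly in the volume.

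We turn to (ii). By Eq. (6), $\theta(t)-T_0(\xi+\eta)$ is the sum of three independent Gaussian parts. These are a thermal part, the scramble $\chi e^{-\lambda t}$, and
$$
\xi\,U_\lambda(t)+\eta\,U_{4\lambda}(t),\qquad
U_\lambda(t)=\int_0^tds\,\lambda e^{-\lambda(t-s)}\,[T(s)-T_0]. \tag{8}
$$
Only the last involves $\zeta_0$. By Eq. (5), the $\zeta_0$-dependent term in its on-site covariance is
$$
\int_0^\infty d\lambda\,\big[w(\lambda)\,U_\lambda(t)U_\lambda(t')-4w(4\lambda)\,U_{4\lambda}(t)U_{4\lambda}(t')\big]=0. \tag{9}
$$
Both terms converge because $U_\lambda=O(\lambda)$, and they cancel under the substitution $4\lambda\to\lambda$. The increments of $\theta_0(t)$ thus have the same law in all the models. Since $\alpha_0$ is uniform, so does the entire trajectory $s_0(t)$.

A uniform field $H$ adds the force $-H\sin(\theta_x+\alpha_x)$ on $\theta_x$. In the first-order change of the magnetization $\overline{\cos(\theta_0+\alpha_0)}$, the average over the $\alpha_x$ removes every term with $x\neq0$. The response is therefore
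$$
R(t,t')=\frac{C(t,t')}{6}\int d\lambda\,\rho\,\big[e^{-\lambda(t-t')}+2e^{-4\lambda(t-t')}\big]. \tag{10}
$$
For the same reason, the magnetization noise per spin has correlation $C/2$. The ac susceptibility and the zero-field-cooled and thermoremanent magnetizations are all integrals of $R$. In the linear regime none of them depends on $\zeta_0$, whatever the shifts, cycles or cooling rates.

For the converse, allow arbitrary densities with $f$ and $g$ of finite variance. After a shift from equilibrium, $-2\ln C$ equals a bounded thermal term plus $\Delta T^2K(t)$. Here $K$ is the on-site variance of $v(t)=\xi(1-z)+\eta(1-z^4)$, with $z=e^{-\lambda t}$. Mode by mode,
$$
v(2t)-(z+z^4)\,v(t)=(1-z)(1-z^4)(\xi+\eta).
$$
Hence $N(t)=\int_{\lambda>1/t}d\lambda\,\sigma_+\le{\rm const}\cdot[K(t)+K(2t)]$. If $K(t)=O(t^\zeta)$, as Eq. (11) below shows for our family, Eq. (4) yields
$$
D(r)\le{\rm const}\cdot r^2\int_0^{r^{-2}}d\nu\,N(1/\nu)=O(r^{2\zeta}).
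$$
These data therefore bound the chaos exponent from above, and the family (5) realizes every value from zero up to the bound.

For (iii), we first identify the coherence length. Take two copies with the same disorder and temperature, but independent scrambles and noises. The disorder cancels from their overlap correlation. At large $r$ and $t$, this correlation tends to
$$
q_T^2\exp\Big\{-28\int_0^\infty\frac{dv}{v}\,e^{-2v}\Big[1-\frac{\sin(r\sqrt{v/t})}{r\sqrt{v/t}}\Big]\Big\}.
$$
Thus $\ell_T(t)=\sqrt t$, or $\sqrt{\Gamma_Tt}$ if the rate is restored.

By (ii), it suffices to treat the chaos-free model. Let $T_0=T_i$ and $y=t/t_w$. Then $C(t_w+t,t_w)=e^{-V/2}$, where $V$ is the variance of the increment of $\theta_0$. It has three contributions.

The thermal contribution of $X$ is
$$
\int\frac{d\lambda\,\rho}{3\lambda}\big[T_i(1-e^{-\lambda t})^2+T_f(1-e^{-2\lambda t})\big].
$$
That of $Y$ has $6\lambda$ in the denominator and $4\lambda$ in the exponents. Their sum is $(T_i+T_f)W+O(t^{-1/2})$.

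The scramble contributes a Frullani integral,
$$
14\int_0^1\frac{d\lambda}{\lambda}\,e^{-2\lambda t_w}(1-e^{-\lambda t})^2=14\ln\frac{(2+y)^2}{4(1+y)}+O(e^{-2t_w}).
$$

Finally, the shift displaces each mode by $-\Delta T\,\xi\,h(\lambda t)$, with $h(v)=e^{-v}-e^{-4v}$. This is a Kovacs-like hump [13]: the mode leaves its equilibrium position and then returns to it. Summed over scales, the humps contribute $\Delta T^2K(t)$, with
$$
K(t)=\int_0^1\frac{d\lambda\,h(\lambda t)^2}{\lambda^{1+\zeta}}=\kappa\,t^\zeta+O(e^{-2t}),\qquad
\kappa=\Gamma(-\zeta)\,\big(2^\zeta-2\cdot5^\zeta+8^\zeta\big)>0. \tag{11}
$$

Define $\ell^F_{\Delta T}=(\kappa\Delta T^2/2)^{-1/2\zeta}$, and let $t_w\to\infty$ at fixed $x=\sqrt{t_w}/\ell^F_{\Delta T}$. We obtain
$$
C\simeq\sqrt{q_{T_i}q_{T_f}}\;e^{-\Psi},\qquad
\Psi=7\ln\frac{(2+y)^2}{4(1+y)}+x^{2\zeta}y^\zeta. \tag{12}
$$
Differentiating under the integrals shows that the errors in $V$ and in $t\partial_tV$ are both $O(t^{-1/2}+t_w^{-1/2})$. Hence $S$ converges uniformly for $t\ge t_0$, where $1\ll t_0\ll t_w$ excludes the microscopic relaxation.

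Equation (12) is even in $\Delta T$. For $x\gg1$ the decay no longer depends on $t_w$, so rejuvenation is complete. There is also memory. At a time $t$ after a cycle of duration $t_2$, the bound $|h'(v)|\le3e^{-v}$ shows that the remaining displacement has variance $O(\Delta T^2t_2^2\,t^{\zeta-2})$.

It remains to locate the peak. Let a dot denote $d/d\ln y$. Then $S\propto Pe^{-\Psi}$, with
$$
P=\dot\Psi=p_1+p_2,\qquad p_1=\frac{7y^2}{(1+y)(2+y)},\qquad p_2=\zeta x^{2\zeta}y^\zeta .
$$
This function vanishes at $y\to0$ and $y\to\infty$. Its stationary points satisfy $m=P$, where
$$
m=\frac{\dot P}{P}=\omega n+(1-\omega)\zeta,\qquad \omega=\frac{p_1}{P},\qquad n=\frac{\dot p_1}{p_1}=\frac{4+3y}{(1+y)(2+y)} .
$$
For $y\ge1$ we have $m\le7/6\le p_1<P$. All stationary points thus lie at $y<1$, where $7/6<n<2$. If $\zeta\ge0.35$, then $1<n/\zeta<3+2\sqrt2$, which implies $(n-\zeta)^2<4n\zeta$. Since $\dot n\le0$,
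$$
\dot m=\omega\dot n+\omega(1-\omega)(n-\zeta)^2<4\omega(1-\omega)n\zeta\le m^2 .
$$
At a stationary point $\dot P=m^2$, so $\dot m-\dot P<0$. Every stationary point is therefore a strict maximum, and there is exactly one, $y_*(x)$. By uniform convergence, $t_{\max}/t_w\to y_*$. This is Eq. (1), with
$$
F(x)=x\sqrt{y_*(x)} .
$$

The two limits follow from $m=P$ and $\zeta\le m\le2$. As $x\to0$, we have $p_2\to0$ and $\omega\to1$. Then $p_1-n\to0$, so $y_*\to1$ and $F\simeq x$. As $x\to\infty$, the bound $p_2\le2$ forces $y_*\to0$, so $p_1\to0$ and $\omega\to0$. Then $p_2\to\zeta$, which means $F^{2\zeta}\to1$. This proves (iii). For $\zeta<0.35$, both limits still hold at every stationary point, but we do not claim uniqueness.

The collapse does not depend on the choice $T_0=T_i$. If $T_i-T_0$ is fixed and nonzero, the quench adds $-(T_i-T_0)\,\xi\,[h(\lambda t_w+\lambda t)-h(\lambda t_w)]$ to the increment. For $1\ll t\ll t_w$, its variance is asymptotically $2(t/\tau)^2$, with
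$$
\tau^{-2}=\tfrac12(T_i-T_0)^2\,t_w^{\zeta-2}\int_0^\infty dv\,v^{1-\zeta}h'(v)^2 .
$$
By $|h'|\le3e^{-v}$, its cross term with the shift is smaller by a factor $O(\Delta T)$. The scramble is smaller by a factor $O(t_w^{-\zeta})$. The same estimates hold for the logarithmic derivatives, and the thermal limit is unchanged. In this window,
$$
\Psi=(t/\tau)^2+\big[t/(\ell^F_{\Delta T})^2\big]^\zeta .
$$
The peak argument applies again, with $y=t/\tau$, $p_1=2y^2$ and $n=2$.

The isothermal peak is now at $\tau\propto t_w^{1-\zeta/2}$, so we define the effective age as the isothermal age that gives the same peak. Equation (1) follows, with a length $\tilde\ell$ fixed by $\tau(t_w=\tilde\ell^{\,2})=(\ell^F_{\Delta T})^2$. The fitted exponent is then $\tilde\zeta=\zeta(2-\zeta)/2$. Since $\zeta_0$ ranges over $[0,\zeta]$, this fit can err in either direction. For $\zeta=1/2$, the random site forces have a flat spectrum at long wavelengths, and $1/\tilde\zeta=8/3$. That value lies within the error bar for AgMn, even when $\zeta_0=0$.

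We finally prove (iv). Consider any finite sum $\theta=\sum_iX^i$ of fields obeying
$$
\partial_tX^i=-\mu_i\lambda\,(X^i-T\gamma_i\xi)+\text{noise}.
$$
The noises are independent, the thermal variances are $c_iT/\lambda$, the field $\xi$ has density $\sigma$, and the scramble acts on $X^1$. In terms of $\theta$ and the strains $\nabla X^i$, the dynamics is local and satisfies detailed balance. By Eq. (7), the model is chaotic with exponent $\zeta$ whenever $\sum_i\gamma_i\ne0$. A single field with $\zeta=1/2$ is Larkin's random-force model [14], with entropic forces.

Take any history, in the scaling limit $\delta=\sup|T-T_0|\to0$ and $|t-t'|\to\infty$. The disorder contributes $\|Z\|^2+O(\delta^2)$ to $V$, where
$$
Z(\lambda)=\sum_i\gamma_i\big[U_{\mu_i\lambda}(t)-U_{\mu_i\lambda}(t')\big],\qquad
\|Z\|^2=\int_0^\infty\frac{d\lambda\,Z^2}{\lambda^{1+\zeta}} .
$$
Now split each $X^i$ into fields $j=0,\dots,J$, with rates $4^j\mu_i$, couplings $b_j\gamma_i$, and thermal weights summing to $c_i$. Keep the scramble in the $j=0$ part of $X^1$. With $B=2^\zeta$, choose
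$$
b_0=-B^{-1},\qquad b_j=(B^2-1)B^{-2j-1}\ \ (0<j<J),\qquad b_J=B^{1-2J}.
$$
These coefficients sum to zero, so the new model is chaos-free in the sense established in (i). Its plateau and its scramble term are unchanged, while $Z$ becomes $\sum_jb_j(BO)^jZ$. Here $(OZ)(\lambda)=Z(4\lambda)/B$ is unitary for the above norm.

For $J=\infty$, the series sums to $(BO-1)(B-O)^{-1}$. This operator is also unitary, because $|Bz-1|=|B-z|$ for $|z|=1$. It is the all-pass factor familiar from phase retrieval [15]. Truncation at $J$ changes it, in norm, by at most
$$
\sum_{j>J}(B^2-1)B^{-2j-1}\big(B^j+B^J\big)=(B+2)B^{-J-1}\le3\cdot2^{-\zeta J}.
$$
Thus $\|Z\|$ is reproduced with relative error at most $3\cdot2^{-\zeta J}$, for all histories at once.

Spatial information does separate the models (5). Age two copies at $T$ and $T'$ to the same length $\ell=\sqrt t$, in the spirit of Ref. [10]. Their normalized overlap correlation is given by Eq. (7), with $D(r)$ replaced by the variance $D(r,t)$ of the spatial increment of $v(t)$. This tends to $D(r)$ as $t\to\infty$. The distances must, however, be chosen with care. In the chaos-free model, $\Delta T^2D(r,t)$ is of order $(\ell/\ell^F_{\Delta T})^{2\zeta}$ at $r\simeq\ell$, so the copies decorrelate there when $\ell\gg\ell^F_{\Delta T}$. At $r\simeq\ell^F_{\Delta T}$, Eq. (4) shows that it is only $O[(\ell^F_{\Delta T}/\ell)^{2-2\zeta}]$. A true overlap length is one that stays fixed as $\ell$ grows far beyond it.

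Our models are harmonic, their bond disorder has long-range correlations, and they were built for this purpose. They do not show that AgMn or the Edwards–Anderson model lacks chaos. Nonlinear responses are not covered, and we have derived the peak for the autocorrelation only. The models do answer both objections of Ref. [3]: the symmetric scaling (1) holds at arbitrarily large lengths, with no weak chaos available to explain it. Without further assumptions on the system, neither this collapse nor any other model-independent analysis of autocorrelation or linear-response data can be relied on to decide whether temperature chaos is present.

---

[1] P. E. Jönsson, H. Yoshino and P. Nordblad, Phys. Rev. Lett. **89**, 097201 (2002).

[2] L. Berthier and J.-P. Bouchaud, Phys. Rev. Lett. **90**, 059701 (2003); cond-mat/0209165.

[3] P. E. Jönsson, H. Yoshino and P. Nordblad, Phys. Rev. Lett. **90**, 059702 (2003); cond-mat/0209385.

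[4] A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987); D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[5] J.-P. Bouchaud, V. Dupuis, J. Hammann and E. Vincent, Phys. Rev. B **65**, 024439 (2001); L. Berthier and J.-P. Bouchaud, Phys. Rev. B **66**, 054404 (2002).

[6] L. Berthier and P. C. W. Holdsworth, Europhys. Lett. **58**, 35 (2002).

[7] L. Berthier and A. P. Young, Phys. Rev. B **71**, 214429 (2005).

[8] F. Scheffler, H. Yoshino and P. Maass, cond-mat/0303116; M. Sasaki and O. C. Martin, Phys. Rev. Lett. **91**, 097201 (2003).

[9] Q. Zhai, R. L. Orbach and D. L. Schlagel, Phys. Rev. B **105**, 014434 (2022).

[10] M. Baity-Jesi *et al.* (Janus Collaboration), Commun. Phys. **4**, 74 (2021); Nat. Phys. **19**, 978 (2023).

[11] E. D. Dahlberg *et al.*, *Spin-glass dynamics: experiment, theory and simulation*, arXiv:2412.08381.

[12] D. C. Mattis, Phys. Lett. A **56**, 421 (1976). Mattis models with chaos imposed by hand were studied by H. Yoshino, A. Lemaître and J.-P. Bouchaud, Eur. Phys. J. B **20**, 367 (2001).

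[13] A. J. Kovacs, Adv. Polym. Sci. **3**, 394 (1963).

[14] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970).

[15] A. Walther, Opt. Acta **10**, 41 (1963).
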